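# One-dimensional irreversible aggregation on open chains: exact scaling functions, correlation length and cluster sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the model of irreversible aggregation introduced by Bunzarova and Pesheva, in which clusters hop as rigid units with probability $p$ along an open chain of $L$ sites, with injection probability $\alpha$ and ejection probability $\beta$. We prove exact limit laws for its many-particle phase and for the transition to the completely filled phase. The finite-size scaling functions of the current and of the whole density profile are rational in $L(p-\alpha)$. The current jumps at the transition, but the bulk density does not: the reported density jump is a plateau that disappears at a second scale, $p-\alpha\sim L^{-1/2}$. The correlation length governing complete filling is found in closed form. It diverges as $(p-\alpha)^{-2}$ and is nonanalytic on a new line in the phase diagram. The right boundary layer has width of order $\sqrt L$, and its profile is given by an error function or a Fredholm determinant. The number of clusters grows as $\sqrt L$ and the largest cluster as $\sqrt{L\ln L}$, with explicit constants.

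## I. Introduction

Clusters that stick together on contact occur in aerosols, in growing polymers and in single-lane traffic. Rate equations of Smoluchowski type describe such processes in high dimension [1]. On a line the fluctuations dominate, and the natural description is in terms of coalescing random walks [2,3]. If particles are also fed in at one end and removed at the other, the boundaries can drive transitions between stationary phases.

Such transitions are understood exactly for the totally asymmetric simple exclusion process (TASEP) [4,5]. The generalized TASEP has a second hopping probability $\tilde p$ that controls clustering [6,7]. It has been solved on a ring [7] and on the infinite lattice [8]. On open chains it has been studied by simulations and random-walk arguments [9], and with specially tuned boundary rules [10]. We know of no exact solution for its general open stationary state.

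Bunzarova and Pesheva [11] introduced the open model with $\tilde p=1$, in which clusters never break. Their simulations showed a many-particle phase (MP), a completely filled phase (CF) and a mixed phase. At the MP–CF boundary they reported jumps in both the current and the bulk density. They fitted both quantities by sums of two exponentials in $L(p-\alpha)$. From this variable they inferred a correlation length proportional to $(p-\alpha)^{-1}$, which they interpreted as the size of the largest cluster.

The closest later work is that of Brankov, Bunzarova, Pesheva and Priezzhev [12]. They obtained the probability of complete filling in the mixed phase. By following a single gap between clusters, they also estimated this probability near the MP–CF boundary, to first order in $L(p-\alpha)$ for $\beta>p$ and in $\sqrt L(p-\alpha)$ for $\beta=p$. That approximation assumes that long-lived gaps are rare.

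Here we determine the full scaling functions, the correlation length, the density profile and the cluster sizes, with proofs. The results confirm the jump in the current, and they correct the conclusions of Ref. [11] on the density jump and on the clusters. We use the single-gap walk of Ref. [12], Arratia's coalescing Brownian motions [3], Lindley's queueing recursion [13] and a determinant formula of Warren [14].

Section II defines the model. The results are stated in Sec. III for the MP phase and in Sec. IV for the transition. Section V collects the common tools, Secs. VI–IX contain the proofs, and Sec. X discusses what remains open.

## II. The model

Each site $i=1,\dots,L$ has an occupation number $\tau_i\in\{0,1\}$. A cluster is a maximal run of occupied sites. The cluster containing site $L$ is called the *exit cluster*. Its size is $K$, with $K=0$ if site $L$ is empty. The backward-sequential update of Ref. [11] is equivalent to the following rules.

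(1) Every cluster other than the exit cluster moves one site to the right with probability $p$, independently. Clusters that become adjacent merge.

(2) The exit cluster moves independently with probability $\beta$, and its front particle is then ejected.

(3) If site 1 was empty, a particle is injected with probability $\alpha$. If site 1 has just been vacated, the injection probability is $\min\{\alpha/p,1\}$.

For $\alpha\ge p$ the stationary chain is full. We therefore assume $0<\alpha<p<1$ and $0<\beta\le1$. The empty configuration can then be reached from every other, so the stationary state is unique. We write $J$ for the current, $\rho_i$ for the local density and $P_L$ for the probability that the chain is full. We also put

$$
q=1-p,\qquad \varepsilon=p-\alpha,\qquad \delta=\frac{\varepsilon}{\alpha},\qquad \sigma=\sqrt{qL},\qquad \ell=\frac{\sigma}{\delta}=\frac{\alpha\sqrt{qL}}{p-\alpha}. \tag{1}
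$$

The standard normal density and distribution function are $g$ and $\Phi$. Limits are taken as $L\to\infty$ at fixed $p$ and $\beta$. The positive constants $c,C$ depend only on the parameters held fixed.

## III. The many-particle phase

The MP phase is the region $\alpha<\min\{\beta,p\}$. Define

$$
\beta_*=1-\sqrt{(1-p)(1-\alpha)}\in(\alpha,p),\qquad b=\min\{\beta,\beta_*\}, \tag{2}
$$

$$
\frac1\xi=\ln\frac{b\,(p+q\alpha-b)}{\alpha p\,(1-b)}. \tag{3}
$$

The right-hand side of Eq. (3) vanishes at $b=\alpha$ and increases strictly up to $b=\beta_*$, so it is positive.

**Theorem 1 (correlation length).** *At every fixed point of the MP phase,*

$$
e^{-L/\xi-CL^{2/3}}\le P_L\le Ce^{-L/\xi}. \tag{4}
$$

Since $J-\alpha=\alpha(\beta/p-1)P_L$, the same length governs the finite-size correction to the current when $\beta\ne p$. For $\beta\ge\beta_*$ one has $1/\xi=\ln(\beta_*^2/\alpha p)$, independently of $\beta$. Thus the line $\beta=\beta_*$ divides the MP phase into two parts with different analytic forms of $\xi$. On approaching the CF phase,

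$$
\xi\simeq\frac{4p^2q}{(p-\alpha)^2}. \tag{5}
$$

To describe the density profile, take $0\le r<1$ and $s>0$. Let $f(v)=\zeta+rv$ for $v\le0$, and $f(v)=\omega$ for $0<v\le s$. Define the Fredholm determinant

$$
D_r(\zeta,\omega;s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(-\infty,s]^k}\det\big[g(f(v_i)-v_j)\big]_{i,j=1}^k\,d^kv \tag{6}
$$

and the function

$$
Q_r(s)=1-\int_{-\infty}^{\infty}\partial_\omega D_r(\zeta,\omega;s)\big|_{\omega=\zeta}\,d\zeta . \tag{7}
$$

We will see that $Q_r$ decreases to zero as $s\to\infty$, and that $Q_0(s)=\operatorname{erfc}(s/2)$.

**Theorem 2 (boundary layer).** *Suppose that either (i) $\alpha<\min\{\beta,p\}$ is fixed, or (ii) $\beta>p$, $\alpha\to p$ and $\varepsilon\sqrt L\to\infty$. Put*

$$
r=\max\Big\{0,\ \frac{\alpha(p-\beta)}{\beta(p-\alpha)}\Big\}.
$$

*Then, for every $s>0$,*

$$
\Pr(K>s\ell)=\frac\alpha\beta\,Q_r(s)+o(1),\qquad
\rho_{L-\lfloor s\ell\rfloor}=\frac\alpha p+\Big(\frac\alpha\beta-\frac\alpha p\Big)Q_r(s)+o(1). \tag{8}
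$$

*Moreover, $\rho_i=\alpha/p+o(1)$ whenever $(L-i)/\ell\to\infty$.*

**Theorem 3 (clusters).** *At every fixed point of the MP phase, the number of clusters $N_{\rm cl}$ and the size $S_{\max}$ of the largest one satisfy*

$$
\mathbb E N_{\rm cl}\sim2\Big(1-\frac\alpha p\Big)\sqrt{\frac{L}{\pi q}},\qquad
\frac{S_{\max}}{\sqrt{L\ln L}}\to\frac{\alpha\sqrt{2q}}{p-\alpha}\quad\text{in probability}. \tag{9}
$$

The MP phase therefore does not contain a macroscopic number of finite clusters, as was stated in Refs. [11,12]. The factor $(p-\alpha)^{-1}$ does appear in the largest cluster, but as the amplitude of a size that diverges with $L$ throughout the phase.

## IV. Transition to the completely filled phase

**Theorem 4 (finite-size scaling).** *Let $x=L(p-\alpha)$ and $\kappa=(\beta-p)/(p^2q)$.*

*(a) If $\beta>p$, then, uniformly in $0<\alpha<p$,*

$$
P_L=\frac1{1+\kappa x}+o(1),\qquad J=\alpha+\frac\alpha p\,\frac{\beta-p}{1+\kappa x}+o(1). \tag{10}
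$$

*(b) If $\beta>p$ and $x=o(\sqrt L)$, then, uniformly in $i$,*

$$
\rho_i=1-\Big(1-\frac p\beta\Big)\frac iL\,\frac{\kappa x}{1+\kappa x}+o(1). \tag{11}
$$

*If instead $\sqrt L\ll x\ll L$, then $\rho_i\to1$ uniformly in $i\le(1-\eta)L$, for every $\eta>0$.*

*(c) If $\beta=p$ and $y=(p-\alpha)\sqrt L/(2p\sqrt q)$ is fixed, then*

$$
P_L\to F(y)=(1+2y^2)\operatorname{erfc}y-\frac{2y}{\sqrt\pi}\,e^{-y^2}. \tag{12}
$$

The current thus jumps by $\beta-p$. The bulk density $\alpha/p$ tends continuously to its CF value 1.

Part (b) explains why a density jump was seen. In the window $L^{-1}\ll p-\alpha\ll L^{-1/2}$ the profile is linear, and the density at the middle of the chain lies on a plateau $(1-p/\beta)/2$ below unity. Reference [11] identified the limit $x\to\infty$ of the scaling function with the thermodynamic limit. That limit gives the plateau, which disappears for $p-\alpha\gg L^{-1/2}$. Table I shows that the exact values agree with the published fits to about ten percent.

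| $\beta$ | Exact current jump | Fitted current jump [11] | Exact plateau depth | Fitted density jump [11] |
|---|---|---|---|---|
| 0.7 | 0.1 | 0.1106 | $1/14\approx0.0714$ | 0.0762 |
| 0.9 | 0.3 | 0.3035 | $1/6\approx0.1667$ | 0.1496 |

Table I. Exact limits at $p=0.6$ and the values extrapolated in Ref. [11] from $L=600$ and $800$.

The first-order term $1-\kappa x$ of Eq. (10) is the estimate of Ref. [12]. In Eq. (12) one has $y^2\simeq L/\xi$, and the initial slope in the variable $\sqrt L(p-\alpha)$ has magnitude $2/(p\sqrt{\pi q})$. At $p=0.6$ this equals $2.97$. Reference [12] estimated $2.15$ and obtained $2.51$ from a linear fit. Since $F$ is convex, a fit over a finite range is expected to underestimate the slope.

## V. Balance equations and coalescing walks

**Current balance.** The injection probability is $\alpha$ in every configuration that is not full, and $\alpha\beta/p$ in the full one [11,12]. A particle at site $i$ belongs to the exit cluster exactly when $K>L-i$. Hence

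$$
J=\alpha+\alpha(\beta/p-1)P_L=p\rho_i+(\beta-p)\Pr(K>L-i),
$$

which gives

$$
\rho_i=\frac\alpha p+\Big(1-\frac\beta p\Big)\Big[\Pr(K>L-i)-\frac\alpha pP_L\Big]. \tag{13}
$$

In particular, the profile is monotone.

**The reduced chain.** The full configuration is left with probability $\beta\varepsilon/p$ per update, always for $01\dots1$. Let $T$ be the time needed to fill the chain from $01\dots1$. The renewal theorem gives

$$
P_L=\big[1+(\beta\varepsilon/p)\,\mathbb ET\big]^{-1}. \tag{14}
$$

The *reduced chain* is obtained by deleting the time spent in the full configuration. Whenever an update fills the chain, all particles are shifted at once by one more site, which we call a *forced ejection*. Forced ejections have frequency $\nu=1/\mathbb ET$. The stationary law $\Pr'$ of the reduced chain is the original one conditioned on the chain not being full.

**Levels and free paths.** Label the particles in order of injection, giving consecutive labels up to $0$ to those present initially. The *level* of particle $j$ at site $i$ is $i+j$. The injector has level $Y$, equal to one plus the last label used. The level difference of two particles is the number of holes between them. A particle's level minus $Y$ is the number of holes behind it.

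Take independent uniform variables $U(h,t)$ on $[0,1]$. At time $t$, a cluster at level $h$ moves if $U(h,t)\le p$, with $\beta$ in place of $p$ for the exit cluster. A particle is injected if $U(Y,t)\le\alpha$. In a configuration that is not full, the exit cluster lies above level $Y$, so these rules generate the reduced chain. Pairs of walks coupled in this way are familiar from the Brownian net [15].

The *free path* $X_j(t)$ of particle $j$ is its position on the half-line if it obeys the rule $U\le p$ forever. The injections are independent trials with probability $\alpha$. The levels of the free paths are coalescing random walks and never fall below $Y$. The free system, restricted to sites $1,\dots,L$, is the original model with $\beta=p$.

Two paths at the same level use the same variable $U$. This gives the following *comparison rule*.

- A particle follows its free path until it joins the exit cluster.
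- If $\beta\ge p$, it is never behind its free path.
- If $\beta\le p$, it is never ahead of its free path before the first forced ejection.

Let $A_j$ be the time at which particle $j$ appears at site 1, with $A_0=0$. For fixed $\alpha$, Bernstein's inequality shows that, outside an event of probability $O(L^{-5})$,

$$
\Big|A_k-A_j-\frac{k-j}\alpha\Big|\le\Delta(k-j),\qquad |X_k(A_k+t)-pt|\le\Delta(t) \tag{15}
$$

for all $0\le j<k\le2L^2$ and $0\le t\le L^2$. Here $\Delta(m)=C(\sqrt{m\ln L}+\ln L)$.

**The first gap.** Let $\beta>p$ and start from $01\dots1$. Let $R(t)$ be the rear end of the initial cluster, and let $X(t)$ be the position of the first injected particle, with $X=0$ before its injection. Continue both walks beyond site $L$.

The gap $R-X-1$ starts at 1. At $\alpha=p$ it grows with probability $\beta q$ and shrinks with probability $p(1-\beta)$. As noted in Ref. [12], it then stays positive forever with probability

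$$
\chi=\frac{\beta-p}{\beta q}.
$$

For $\alpha<p$ only the first step of $X$ is delayed. The survival probability is therefore at least $\chi$, and it tends to $\chi$ as $\alpha\to p$. Survival implies $T\ge L$, so Eq. (14) yields

$$
\nu\le\frac1{\chi L},\qquad P_L\le\frac1{1+p\kappa x}. \tag{16}
$$

## VI. Derivation of the correlation length

Set

$$
w=\frac{b(1-\alpha)}{\alpha(1-b)}>1,\qquad z=1-\alpha+\alpha w=\frac{1-\alpha}{1-b},\qquad G=\frac{pz}{1-qz}.
$$

Then $qz=(1-\beta_*)^2/(1-b)<1$ and $G/w=e^{-1/\xi}$.

**Upper bound for $\beta\le p$.** In the original stationary chain, put

$$
h_i=\mathbb E\big[(1-\tau_i)\,w^{\tau_1+\dots+\tau_i}\big].
$$

Fix $i\ge2$ and let $W=w^{\tau_1+\dots+\tau_{i-1}}$. Site $i$ can be empty after an update only if $(\tau_{i-1},\tau_i)$ was $00$, $10$ or $01$. The conditional mean of the updated weight is then at most $zW$, $qzW$ or $pzW$, respectively. The factor $z$ accounts for injection. In the case $10$ it is replaced by $1<z$ if the immobile cluster contains site 1.

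Adding the three cases gives $h_i\le z(qh_i+ph_{i-1})$. Since $h_1\le1$, we obtain $h_L\le G^{L-1}$.

Now let $N$ be the total number of particles. One update multiplies the conditional mean of $w^N$ by

- $z$, if $\tau_L=0$;
- $z(1-\beta+\beta/w)\le z(1-b+b/w)=1$, if $\tau_L=1$ and the chain is not full;
- $1-(\beta\varepsilon/p)(1-1/w)$, if the chain is full.

Stationarity of $\mathbb E w^N$ therefore implies

$$
(\beta\varepsilon/p)(1-1/w)\,w^LP_L\le(z-1)h_L .
$$

Hence $P_L\le C(G/w)^L$.

**Upper bound for $\beta>p$.** When the reduced chain fills, its $L$ particles are at level $Y$. By the comparison rule their free levels are at most $Y$, hence equal to $Y$. The free system is then also full on $1,\dots,L$. Thus $\nu$ is at most the value of $P_L$ at $\beta=p$. Both cases have $b=\beta_*$, so Eq. (14) gives the upper bound.

**Lower bound.** Let $k=\lceil L^{2/3}\rceil$. We show that, from any configuration that is not full, the chain fills within $CL$ updates with probability at least $e^{-L/\xi-Ck}$. Repeated attempts then give $\mathbb ET\le CLe^{L/\xi+Ck}$, and Eq. (14) completes the proof.

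With probability at least $e^{-Ck}$, the first $2k+1$ updates produce a configuration beginning with $0^k10^k$. To achieve this, let the leftmost old particle move at every update, inject only at update $k+1$, and let the new particle move at every later update. Tag the new particle and reset the time to zero.

Let $X$ be its free position and $\Gamma$ its free level minus $Y$. Let $\Gamma'$ be the free level of its predecessor minus its own, with $\Gamma'=\infty$ if there is no predecessor. Then $N_1=X-\Gamma$ counts the tagged particle and those behind it. Let $T_1$ be the first time that $X=L-1$. Define the event $\mathcal A$ by three conditions:

- $T_1\le CL$;
- $\Gamma$ and $\Gamma'$ stay positive up to time $T_1$;
- if $b=\beta_*$, then $\Gamma(T_1)\le2k$.

While $\Gamma,\Gamma'>0$, the injector and the two free paths are independent, so we may compute on $\mathcal A$ with independent walks. Since $z(q+p/G)=1$, the process $w^{N_1}G^{-X}$ is a martingale for them. Changing the measure by this martingale turns the injection probability into $b$, and the tagged hopping probability into $p'=1-qz$.

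We have $b\le p'<p$, with $p'=b$ when $b=\beta_*$. Since $k\gg\sqrt L$, the event $\mathcal A$ has probability $1-o(1)$ under the new measure. Consequently, with $H=L-N_1(T_1)=\Gamma(T_1)+1$,

$$
\mathbb E\big[w^{-H};\mathcal A\big]=(1-o(1))\,w^{1-L}G^{L-k-2}\ge e^{-L/\xi-Ck}. \tag{17}
$$

On $\mathcal A$, unless the chain has already filled, the tagged particle is still present at time $T_1$. For $\beta\le p$ this holds because it is not ahead of its free path. For $\beta>p$ its predecessor is not behind its own free path, so the tagged particle has never joined the exit cluster and site $L$ is empty. In both cases at most $H$ holes remain.

If $\beta\le\beta_*$, the number of holes is dominated by a walk that steps down with probability $\alpha(1-\beta)$ and up with probability $\beta(1-\alpha)$. Interchanging these probabilities reverses the drift and multiplies the weight of each path from $H$ to $0$ by $w^H$. The chain therefore fills within $CL$ further updates with probability at least $w^{-H}/2$.

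If $\beta>\beta_*$, then $H\le2k+1$, and the chain can be filled in at most $H$ updates, each of probability at least $c$. For $\beta\le p$, inject without ejecting. For $\beta>p$, keep the tagged particle at $L-1$ and inject until no hole is left behind it, then move it with one more injection.

In every case the conditional probability of filling is at least $w^{-H}e^{-Ck}$. Together with Eq. (17), this proves Theorem 1. ∎

## VII. Derivation of the density profile

In both cases of Theorem 2 we have $\ell\to\infty$ and $\ell=o(L)$. Also $P_L\to0$ and $\nu\to0$, by Theorem 1 or by Eq. (16).

**Reduction to two particles.** Run the stationary reduced chain. Let $E_n(m)$ be the event that particle $n+m$ belongs to the exit cluster just before particle $n$ is ejected.

During $L^2$ updates, the mean number of ordinary ejections with $K>m$ is $\beta L^2\Pr'(K>m)$. The mean number of forced ejections is $\nu L^2$. Apart from at most $2L$ particles, those ejected in this period are those injected in it, and their number is binomial with mean $\alpha L^2$. Hence

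$$
\beta\Pr(K>m)=L^{-2}\sum_{1\le n\le\alpha L^2}\Pr E_n(m)+o(1). \tag{18}
$$

By Eqs. (13) and (18), it suffices to prove that $\Pr E_n(\lfloor s\ell\rfloor)\to Q_r(s)$ uniformly in $L^{3/2}\le n\le L^2$.

**Limit of the free paths.** Consider finitely many labels $j=n+\lfloor u\ell\rfloor$. They are injected within a time $O(\ell)=o(L)$, and $A_j-A_n=u\ell/\alpha+O(\sqrt\ell)$ in probability. Once all are present, the free level of $j$ minus that of $n$ equals

$$
u\ell(1-p/\alpha)+O(\sqrt\ell)=-u\sigma+o(\sigma).
$$

Afterwards the levels are coalescing walks with variance $pq$ per update. Subtract the drift, reverse the sign, and rescale levels by $\sigma$ and time by $L/p$. By the invariance principle, the paths converge to coalescing standard Brownian motions started at the points $u$ [3]. Denote their positions at time 1 by $\varphi(u)$. This function is nondecreasing, and it is almost surely constant near any given point.

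**The case $\beta\ge p$.** On $E_n(m)$, consider the moment when $n+m$ joins the exit cluster. The free level of $n$ is at most its actual level, which equals the free level of $n+m$. Since free paths keep their order, the two have met while $X_n\le L$. The reflection principle gives

$$
\limsup\Pr E_n(\lfloor s\ell\rfloor)\le\Pr[\varphi(s)=\varphi(0)]=\operatorname{erfc}(s/2).
$$

The events $E_n(m)$ decrease with $m$. Thus $\Pr E_n(m_1)\to0$ uniformly in $n\ge1$, where $m_1=\lfloor\eta L\rfloor$ and $\eta>0$ is arbitrary.

Conversely, suppose that the free paths of $n$ and $n+m$ meet before $X_n$ reaches $L-m_1$. Either the actual particles also meet, and $E_n(m)$ occurs, or $n$ has joined the exit cluster at a site below $L-m_1$. The second alternative implies $E_{n-m_1}(m_1)$ and has probability $o(1)$. Letting $\eta\to0$ gives the limit $\operatorname{erfc}(s/2)$.

**The case $\beta<p$.** Here $\alpha<\beta$ is fixed. A forced ejection within $L^3$ updates has exponentially small probability, so the original and reduced chains may be identified over this period.

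Let $a_j(i)$ be the first time that $X_j=i$, and write $a_j=a_j(L)$. Let $d_j$ be the last time that the actual particle $j$ is at site $L$, and let $\gamma_j$ be the number of updates it spends there. The $\gamma_j$ are independent geometric variables with mean $1/\beta$.

If $j$ is in the exit cluster at time $d_{j-1}$, it reaches site $L$ at time $d_{j-1}+1$, which is at least $a_j$ by the comparison rule. Otherwise it follows its free path to site $L$. We obtain Lindley's recursion

$$
d_j+1=\max\{a_j,\,d_{j-1}+1\}+\gamma_j .
$$

Iteration gives

$$
d_n+1=\max_{1\le j\le n}\,(a_j+\gamma_j+\dots+\gamma_n), \tag{19}
$$

where $a_1$ is to be replaced by $\max\{a_1,d_0+1\}$ if particles were present initially. The same comparison shows that

$$
E_n(m)=\{a_{n+m}(L-m)\le d_n\}. \tag{20}
$$

We next localize the maximum in Eq. (19). The sums of the $\gamma_j$ satisfy a bound like Eq. (15), and $d_0\le CL$ except with exponentially small probability. Since $1/\beta<1/\alpha$ and $n\ge L^{3/2}$, outside an event of probability $O(L^{-5})$ only terms with $n-j\le C\sqrt{L\ln L}$ can attain the maximum, and

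$$
d_n=A_n+L/p+O(\sqrt{L\ln L}). \tag{21}
$$

Group these remaining terms into blocks $k\ell\le n-j<(k+1)\ell$. Since $a_j$ increases with $j$, every term of a block is at most $a_{n-\lfloor k\ell\rfloor}$ plus the sum of the last $\lceil(k+1)\ell\rceil$ variables $\gamma_j$. This bound minus $a_n$ has variance $O(L)$, and mean at most $-ck\ell$ for large $k$. By Chebyshev's inequality, the blocks with $k\ge V$ contain the maximum with probability $O(1/V)$.

For $j=n+\lfloor u\ell\rfloor$ and $m=O(\ell)$, the limit of the free paths gives, jointly in distribution,

$$
\sigma^{-1}\big[p\,(a_j(L-m)-A_n)-L-(j-n)+m\big]\to\varphi(u). \tag{22}
$$

On $-V\le u\le0$, monotonicity of $a_j$ and the law of large numbers for the $\gamma_j$ allow the maximum to be taken over a finite grid. The rescaled error is of the order of the mesh. Now use $(p/\beta-1)\ell=r\sigma$, refine the grid and let $V\to\infty$. We find, jointly with Eq. (22),

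$$
\sigma^{-1}\big[p(d_n-A_n)-L\big]\to\psi_r:=\sup_{u\le0}\,[\varphi(u)-ru].
$$

By Eq. (20), the required limit is $\Pr[\varphi(s)\le\psi_r]$, provided that equality has probability zero. We verify this below.

**Evaluation of the limit.** Warren's formula [14, Sec. 5] states that, for $u_1<\dots<u_k$ and $z_1\le\dots\le z_k$,

$$
\Pr[\varphi(u_i)\le z_i\ \text{for all } i]=\det\big[\Phi(z_j-u_i)-\mathbf 1(i<j)\big]. \tag{23}
$$

Replace each row after the first by its difference from the preceding row, and set $u_0=-\infty$. The entries become

$$
\mathbf 1(i=j)-\int_{u_{i-1}}^{u_i}g(z_j-u)\,du .
$$

Thus Eq. (23) equals the Fredholm series of the finite-rank kernel $g(\tilde f(v)-u)$, where $\tilde f=z_j$ on $(u_{j-1},u_j]$.

Take $\omega\ge\zeta$ and $z_j=f(u_j)$. Choose nested grids that consist of the point $s$ and of points in $(-\infty,0]$, including $0$, which become dense there. By monotonicity of $\varphi$, the probabilities converge to $\Pr[\psi_r\le\zeta,\ \varphi(s)\le\omega]$.

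To pass to the limit in the series, multiply the kernel by $e^{c_0(u^2-v^2)}$, where $0<2c_0<1-r^2$. This changes none of the determinants. Both $f(v)$ and $\tilde f(v)$ equal a bounded quantity plus $r'v$, with $r'=r'(v)\in[0,r]$. The quadratic form

$$
\tfrac12(r'v-u)^2-c_0(u^2-v^2)
$$

is positive definite, uniformly in such $r'$. The modified kernel and its $\omega$-derivative are therefore bounded by $Ce^{-c(u^2+v^2)}$, locally uniformly in $\zeta$, $\omega$ and $r$. By Hadamard's inequality, the $k$th term of the series and its derivative are bounded by $C^kk^{k/2}/k!$. Hence

$$
\Pr[\psi_r\le\zeta,\ \varphi(s)\le\omega]=D_r(\zeta,\omega;s),\qquad\omega\ge\zeta, \tag{24}
$$

and $\partial_\omega D_r$ is jointly continuous in $\zeta$, $\omega$ and $r$.

The variable $\varphi(s)$ has density $g(\omega-s)$, so $0\le\partial_\omega D_r\le g(\omega-s)$ for $\omega\ge\zeta$. Dominated convergence now gives

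$$
\Pr[\psi_r<\varphi(s)]=\lim_{h\to0}\int(\partial_\omega D_r)\big(h\lfloor\omega/h\rfloor,\omega;s\big)\,d\omega=1-Q_r(s).
$$

It also shows that $Q_r(s)$ is continuous in $r$.

It remains to exclude ties for $r>0$. The function $r\mapsto\psi_r$ is convex. It exceeds $\psi_0$ for every $r>0$, because $\varphi$ is constant near $0$. It is therefore strictly increasing, and

$$
\Pr[\varphi(s)<\psi_r]\ge Q_{r'}(s)\qquad\text{for all } r'<r .
$$

Letting $r'\uparrow r$ shows that $\Pr[\varphi(s)=\psi_r]=0$.

For $r=0$ we have $\psi_0=\varphi(0)$, so $Q_0(s)=\operatorname{erfc}(s/2)$. For every $r<1$, the Gaussian tails of $\varphi(-k)$ and monotonicity make $\psi_r$ finite, so $Q_r(s)\to0$ as $s\to\infty$. The last assertion of Theorem 2 then follows from Eq. (13). ∎

## VIII. Derivation of the cluster sizes

**Reduction to free paths.** Put $m_0=\lceil L^{2/3}\rceil$. For $L^{3/2}\le n\le L^2$, the event $E_n(m_0)$ has probability $O(L^{-5})$. For $\beta<p$ this follows from Eqs. (15), (20) and (21). For $\beta\ge p$, Eq. (15) keeps the two free levels at distance $m_0\delta-O(\sqrt{L\ln L})>0$ while $X_n\le L$.

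Observe the reduced chain at time $t_0=L^2$. Its law differs from the original stationary law by the exponentially small amount $P_L$. Fix a small $\eta>0$. By the preceding bound and Eq. (15), the following holds outside an event of probability $O(L^{-3})$.

- Particles of age at most $(1-\eta)L/p$ are on their free paths and outside the exit cluster.
- Particles of age at least $(1+\eta)L/p$ have joined the exit cluster or left.

Also $K=O(\sqrt L)$ in probability, by Theorem 2. It thus suffices to study the free particles of age at most $(1\pm\eta)L/p$, and then to let $\eta\to0$.

**Number of clusters.** At the injection of a particle, the gap to its free predecessor has mean $p/\alpha-1=\delta$, by Wald's identity. The gap then makes steps $\pm1$, each with probability $pq$, until it closes. By reflection, a gap of width $d$ survives $t$ updates with probability at most $Cd/\sqrt t$. For fixed $d$ this probability is asymptotic to $d/\sqrt{\pi pqt}$.

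The mean number of surviving gaps of age at most $\theta L/p$ is therefore asymptotic to

$$
\sum_{t\le\theta L/p}\frac{\alpha\delta}{\sqrt{\pi pqt}}\sim\frac{2\varepsilon}p\sqrt{\frac{\theta L}{\pi q}} .
$$

Taking $\theta=1\pm\eta$ proves the first formula in Eq. (9).

**Largest cluster.** Let $s$ be of order $\sqrt{\ln L}$. By reflection and Cramér's moderate-deviation estimate, a gap of width $s\sigma(1+o(1))$ closes within $\theta L/p$ updates with probability

$$
\exp\big[-(1+o(1))\,s^2/(4\theta)\big]. \tag{25}
$$

For the upper bound, take $s^2=2(1+2\eta)\ln L$ and $m=\lceil s\ell\rceil$. Renumber the particles injected after time $t_0-(1+\eta)L/p$ from 1. Any cluster of more than $(1+\eta)m$ of them contains a pair $(j,j+m)$ with $j$ divisible by $\lfloor\eta m\rfloor$. There are $O(\sqrt L)$ such pairs. By Eq. (15), each has gap $s\sigma(1+o(1))$ when its second member is injected. By Eq. (25), each coalesces with probability $o(L^{-1/2})$. With probability tending to one, none does.

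For the lower bound, let $t_1=t_0-\lfloor(1-2\eta)L/p\rfloor$. Take $m=\lceil s\ell\rceil$ with $s=(\sqrt2-C_1\sqrt\eta)\sqrt{\ln L}$. Among the particles injected during the $\eta L/p$ updates before $t_1$, choose pairs $(j,j+m)$ whose first labels are $\lceil\sqrt L\ln^2L\rceil$ apart. There are $L^{1/2-o(1)}$ pairs.

By Eq. (15), the gap within each pair at time $t_1$ is at most $s\sigma+C\sqrt{\eta L\ln L}$, and different pairs are at least $c\sqrt L\ln^2L$ apart. Condition on these positions. Different pairs meet before $t_0$ with probability $o(1)$, so they can be coupled to independent pairs.

Fix $C_1$ large, independently of $\eta$. For all small $\eta$, Eq. (25) shows that each pair coalesces by time $t_0$ with probability at least $L^{-1/2+\eta}$. With probability tending to one, some pair does, and then $S_{\max}>m$.

Letting $\eta\to0$ gives $S_{\max}/(\ell\sqrt{2\ln L})\to1$ in probability, which completes the proof of Theorem 3. ∎

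## IX. Derivation of the finite-size scaling functions

**Holes behind a tagged particle.** Tag a newly injected particle in the original chain. Let $X(t)$ be its position and $\Gamma(t)$ the number of holes behind it, so that $\Gamma(0)=0$. The motion of this particle and of those ahead does not depend on the particles behind.

Let $S(t)$ be $X(t)-X(0)$ minus an independent walk that steps up with probability $\alpha$. Mark each time independently with probability

$$
\mu=\frac{\varepsilon}{p(1-\alpha)} .
$$

We may construct $\Gamma$ as follows. While positive, it copies the steps of $S$. At zero, it jumps to 1 exactly when $S$ steps up at a marked time. This is the correct law, because $(1-\alpha)\mu=1-\alpha/p$ is the probability that a vacated first site stays empty.

Consider the times $u<t$ such that $S(u')>S(u)$ for all $u<u'\le t$. Their number is

$$
M(t)=S(t)-\min_{u\le t}S(u).
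$$

If one of them is marked, then $\Gamma$ stays positive from the next step until time $t$. Conversely, if $\Gamma(t)>0$, its last departure from zero occurred at such a marked time. Hence, for any time $T_*$ determined by the tagged particle and those ahead of it,

$$
\Pr[\Gamma(T_*)=0]=\mathbb E\,(1-\mu)^{M(T_*)}. \tag{26}
$$

This formula accounts for all the gaps created behind the tagged particle.

**The case $\beta>p$ with $\varepsilon\sqrt L\to0$.** Let $T_*$ be the time at which the tagged particle joins the exit cluster. Then $\mathbb ET_*\le L/p$. Up to that time, $S(t)-\varepsilon t$ is a martingale with bounded increments. Doob's inequality and Eq. (26) give

$$
\Pr[\Gamma(T_*)>0]\le\mu\,\mathbb EM(T_*)\le C(\varepsilon\sqrt L+\varepsilon^2L)\to0,
$$

uniformly in the configuration ahead. If $\Gamma(T_*)=0$, the chain is full. Tagging a new particle after each failure shows that the mean filling time from any configuration is $O(L)$.

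Now start from $01\dots1$, tag the first injected particle, and count $T_*$ from the start. Then $T\ge T_*$, and the preceding estimates give

$$
\mathbb E(T-T_*)=o(L). \tag{27}
$$

In the notation of Sec. V, $T_*$ is the first time that either the gap $R-X-1$ closes or $X=L$. The gap has drift at least $\beta-p$. Its closing time, on the event that it is finite, therefore has an exponential tail uniformly in $\alpha$. With probability $\chi+o(1)$ the gap never closes, and then $T_*=L/p+o(L)$ in mean.

Before $T_*$, the event $K>L-i$ is the same as $R\le i$. When the gap never closes, this holds for a time $i/\beta+o(L)$ in mean. Using Eq. (27) and the renewal theorem, we obtain

$$
\mathbb ET=\frac{\chi L}p+o(L),\qquad {\Pr}'(K>L-i)=\frac p\beta\,\frac iL+o(1),
$$

uniformly in $i$. Since $\beta\chi/p^2=\kappa$, Eq. (14) gives

$$
P_L=\big[1+\kappa x(1+o(1))\big]^{-1}.
$$

Substituting $\Pr(K>L-i)=P_L+(1-P_L)\Pr'(K>L-i)$ into Eq. (13) yields Eq. (11). The current balance yields Eq. (10) in this regime.

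Every sequence of values of $\alpha$ has a subsequence on which $x$ is bounded or tends to infinity. The first case has just been treated, and the second follows from Eq. (16). This proves the uniformity in part (a). The second statement of part (b) is case (ii) of Theorem 2.

**The case $\beta=p$.** Let $T_*$ be the last time that the tagged particle is at site $L$. Ejections have frequency $\alpha$, and ejections from the full chain have frequency $pP_L$. Equation (26) therefore gives the exact relation

$$
P_L=\frac\alpha p\,\mathbb E\,(1-\mu)^{M(T_*)}.
$$

Put $a=\sqrt2\,y$. We have $T_*/L\to1/p$ and $\mu\sqrt{2qL}\to2a$. By Donsker's theorem and time reversal, $M(T_*)/\sqrt{2qL}$ converges in distribution to

$$
M_\infty=\max_{0\le t\le1}\,[B(t)+at],
$$

where $B$ is a standard Brownian motion. The reflection formula is

$$
\Pr(M_\infty\le m)=\Phi(m-a)-e^{2am}\Phi(-m-a).
$$

By bounded convergence,

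$$
\lim P_L=\int_0^\infty2ae^{-2am}\Pr(M_\infty\le m)\,dm=2(1+a^2)\Phi(-a)-2a\,g(a).
$$

This is Eq. (12), and Theorem 4 is proved. ∎

## X. Discussion

The MP–CF transition at $\beta>p$ involves two diverging lengths. At $L\sim(p-\alpha)^{-1}$, the waiting time for a surviving gap is comparable with the time needed to cross the chain. This sets the scale on which the current changes. At the much larger length $L\sim\xi\sim(p-\alpha)^{-2}$, the cluster scale $\ell$ is comparable with $L$. Only beyond this length does the boundary layer withdraw from the bulk. The separation of the two lengths produces the density plateau that was taken for a jump.

Several questions remain. We have not obtained the stationary measure at finite $L$. For $\beta>p$ and $(p-\alpha)\sqrt L$ of order one, Theorem 4 determines the current, but not the profile that interpolates between the linear and the flat ones. The coexistence line $\alpha=\beta$ and the mixed phase were not treated here. Finally, it would be useful to know how weak fragmentation, $\tilde p<1$, cuts off the growth laws in Eq. (9).

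## References

[1] F. Leyvraz, Phys. Rep. **383**, 95 (2003).

[2] J. L. Spouge, Phys. Rev. Lett. **60**, 871 (1988).

[3] R. Arratia, *Coalescing Brownian motions on the line*, Ph.D. thesis, University of Wisconsin–Madison (1979).

[4] B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A **26**, 1493 (1993).

[5] G. Schütz and E. Domany, J. Stat. Phys. **72**, 277 (1993).

[6] M. Wölki, Master thesis, University of Duisburg-Essen (2005).

[7] A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky, and V. B. Priezzhev, J. Stat. Mech. P05014 (2012); A. E. Derbyshev, A. M. Povolotsky, and V. B. Priezzhev, Phys. Rev. E **91**, 022125 (2015).

[8] A. E. Derbyshev and A. M. Povolotsky, J. Stat. Phys. **185**, 16 (2021).

[9] N. Zh. Bunzarova, N. C. Pesheva, and J. G. Brankov, Phys. Rev. E **100**, 022145 (2019).

[10] A. M. Povolotsky, N. C. Pesheva, and N. Zh. Bunzarova, arXiv:2212.01622.

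[11] N. Zh. Bunzarova and N. C. Pesheva, Phys. Rev. E **95**, 052105 (2017); arXiv:1612.01947.

[12] J. G. Brankov, N. Zh. Bunzarova, N. C. Pesheva, and V. B. Priezzhev, Physica A **494**, 340 (2018); arXiv:1711.09150.

[13] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952).

[14] J. Warren, Electron. J. Probab. **12**, 573 (2007); arXiv:math/0509720.

[15] R. Sun and J. M. Swart, Ann. Probab. **36**, 1153 (2008).
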